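# Flux Trading and the Stability of Two-Dimensional Quantum Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the flux-trading principle for lattice anyons near Fermi statistics. Take any two-dimensional band insulator, of any Chern number. Attach a small point flux to each particle, and cancel the total with an external magnetic field. Then the ground state remains unique and gapped, and its energy has a cusp as a function of particle number. Both the gap and the allowed change of statistics are independent of the size of the system. In particular, a line of incompressible anyon states, $1/\nu=1/n+\Delta\theta/\pi$, passes through the state with $n$ filled Landau bands.

---

Wilczek's Master Diagram [1] rests on a principle he proposed with Greiter [2]: an energy gap should survive along the lines $\Delta(1/\nu)=\Delta\theta/\pi$. The argument is that a small change of statistics becomes a regular perturbation once its average field has been subtracted. The difficulty is that each particle still acts on distant currents through a vector potential falling off as $1/r$. This is not summable, so the stability theorems for gapped free fermions [3] do not apply.

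The principle has numerical support from Kudo and Hatsugai, who studied lattice anyons and left the thermodynamic limit open, and from Pu and Jain [4]. The average-field approximation has been justified for the energy when the attached flux vanishes as the particle number grows [5]. A uniform gap is now known for the Laughlin pseudopotential at $\nu=1/3$ [6], which is one point of the diagram and has an exactly known ground state. There are also gap theorems in which anyons occur as excitations, including one for a Chern insulator coupled to a $\mathbb Z_2$ gauge field [7]. We know of no earlier proof that a general insulator stays gapped when its own particles are given a fixed fractional statistics.

We give such a proof here. Its outer structure, a relative bound closed by continuity, comes from Bravyi, Hastings and Michalakis [8]. We also use the oscillation-norm method for dissipative dynamics [9]. The main new step is to make that method work for operators that carry strings. We point all strings away from the place of observation, so that exponential weights make their effects summable.

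# 1. Rules for Anyons on a Lattice

## 1.1 The Model and the Result

We work on a round sphere of radius $S\ge1$, where there are no edge states and the statistics can vary continuously. Write $D(y,r)$ for the closed cap of geodesic radius $r$ about $y$.

Let $\Lambda$ be a finite set of sites, with at most $K$ in any cap of radius 1. Some pairs of sites are joined by *bonds*, which are geodesic arcs of length at most 1 with no site in their interior. Let $h$ be a Hermitian matrix on $\Lambda$, supported on the diagonal and the bonds, with
$$\sum_y|h_{xy}|\le1,\qquad \operatorname{spec}h\cap(-g,g)=\emptyset .$$
Let $N$ be the number of negative eigenvalues, with $0<N<|\Lambda|$. No periodicity is assumed.

Call a real measure $\sigma$ *admissible for $N$ particles* if it has total mass $N-1$, and $|\sigma|$ gives mass at most $K$ to each unit cap and none to the bonds. Choose a stereographic coordinate whose pole avoids the sites, the bonds and the atoms of $\sigma$. For a path $\gamma$ of bonds put
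$$\varphi_z(\gamma)=\int_\gamma d_w\arg(w-z),\qquad W_\gamma=\exp i\varepsilon\Big(\sum_z\varphi_z(\gamma)\,n_z-\int\varphi_z(\gamma)\,d\sigma(z)\Big).$$
The integral defining $\varphi_z$ runs over the open bonds, and each bond contributes at most $2\pi$ in absolute value. Let $W_{xy}$ belong to the bond from $y$ to $x$, and set $W_{xx}=1$. With fermion operators $c_x$ and $n_x=c_x^\dagger c_x$, the Hamiltonian on the $N$-particle space $\mathcal H_N$ is
$$H=\sum_{x,y}h_{xy}\,c_x^\dagger W_{xy}c_y+\sum_{\text{bonds}}u_{xy}n_xn_y. \tag{1}$$

This is the usual description of hard-core lattice anyons by attached flux [10], with $\theta=\pi(1+\varepsilon)$. The measure $\sigma$ supplies $\varepsilon(N-1)$ quanta of compensating external flux. A change of coordinate shifts $\varphi_z(\gamma)$ by an amount independent of $z$. Since $W_{xy}$ acts in (1) on $N-1$ particles, $H$ does not depend on the coordinate. Let $\mathcal E(N,\sigma)$ be its lowest eigenvalue.

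**Theorem.** *Given $K$ and $0<g'<g$, there are $\varepsilon_0>0$ and $C$ such that the following hold for all $S,\Lambda,h,\sigma$ as above, whenever $|\varepsilon|,|u_{xy}|\le\varepsilon_0$.*

*(a) $H$ has a unique ground state, with a gap of at least $g'$ above it.*

*(b) If $1\le N'\le|\Lambda|$ and $\sigma'$ is admissible for $N'$ particles, then*
$$\mathcal E(N',\sigma')\ge\mathcal E(N,\sigma)+g'|N'-N|-C|\varepsilon|\,\|\sigma'-\sigma\|,$$
*where the norm is total variation.*

We may assume $g'>g/2$. Constants $C,c$ depend only on $K,g,g'$. We take a large integer $\ell$, fixed at the end, and put $\varepsilon_0=e^{-\ell^2}$. The letter $\delta$ stands for any bound that depends only on $\ell,K,g,g'$ and decreases faster than every power of $\ell$. Thus $\ell^C\delta$, $\sqrt\delta$ and $C^\ell\varepsilon_0$ are all written $\delta$.

If $S\le10\ell$, then $H$ differs from the free Hamiltonian by $\delta$ in norm, and (a) is immediate. So assume $S>10\ell$, and write $D_y=D(y,5\ell)$.

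## 1.2 Local Observables

For a real function $f$ on the sites, write $U[f]=\exp(i\varepsilon\sum_zf(z)n_z)$.

Let $D$ be an open or closed cap. Define $\mathcal A(D)$ to be the span, on $\mathcal H_N$, of the operators $|X'\rangle\langle X|\,U[f]$. Here $X$ and $X'$ are configurations in $D$ with equally many particles. The function $f$ vanishes on $D$, and on $D^c$ it is a continuous branch of
$$\arg\Big(\prod_{w\in X'}(z-w)\Big/\prod_{w\in X}(z-w)\Big).$$
A change of branch or coordinate only multiplies the operator by a number. From the definition, $\mathcal A(D)$ increases with $D$ and contains $c_i^\dagger W_\gamma c_j$ for every path $\gamma\subset D$ from $j$ to $i$. Hence $H=\sum_xH_x$ with $H_x\in\mathcal A(D(x,1))$.

In the coordinate centered on $D$, put $\alpha(w,z)=\operatorname{Arg}(1-w/z)$ and
$$G=\exp i\varepsilon\sum_{w\in D}n_w\Big(\sum_{z\notin D}\alpha(w,z)n_z-\int_{D^c}\alpha(w,z)\,d\sigma(z)\Big).$$
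The function $\alpha$ is continuous on $D\times D^c$. So $\iota_D(X_0)=GX_0G^{-1}$ maps the number-conserving fermion operators in $D$ onto $\mathcal A(D)$. The same conjugation maps those in $D^c$ onto $\mathcal A(D^c)$. Therefore
$$\mathcal A(D)'=\mathcal A(D^c), \tag{2}$$
where the prime denotes the commutant. In particular, the algebras of disjoint caps commute.

If $D$ has radius $5\ell$, and $\gamma\subset D$ runs from $j$ to $i$ in at most $2\ell$ bonds, then
$$c_i^\dagger W_\gamma c_j=\iota_D(c_i^\dagger c_j)+O(\delta). \tag{3}$$
Indeed, $G$ reproduces exactly the phase due to everything outside $D$, while the inside contributes $O(\ell^3\varepsilon)$. Moving $W_\gamma$ past a fermion operator also costs only $O(\delta)$.

We need two standard estimates [11]. Their proofs use locality only through the commutation of disjointly supported observables, so they apply here. Let $A\in\mathcal A(D(y,r))$ and $B\in\mathcal A(D(y,R)^c)$ have norm one, with $R>r\ge1$. The Lieb–Robinson bound is
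$$\|[e^{iHt}Ae^{-iHt},B]\|\le Cr^2e^{C|t|-(R-r)}. \tag{4}$$
In a unique ground state with gap at least $g/4$, correlations obey
$$|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le Cr^2e^{-c(R-r)}. \tag{5}$$

We also use two standard filter functions $F,F_1=O(e^{-\sqrt{|t|}})$ [12]. The function $F$ is real with $\int F=1$, and for $|\omega|\ge g/4$ their Fourier transforms are $\hat F(\omega)=0$ and $\hat F_1(\omega)=1/\omega$.

## 1.3 Strings and Shadows

Now pass to the full Fock space. Choose a generic origin $o$ and use the coordinate centered there. Write $|x|$ for the geodesic distance from $o$.

The *string* $\Gamma_x$ is the closed meridian arc from $x$ to the antipode of $o$. Let $\vartheta_x(z)$ be a branch of $\arg(z-x)$ that is continuous off $\Gamma_x$, extended to $\Gamma_x$ in any way, with $|\vartheta_x|\le3\pi$. The anyon field is
$$a_x=U[-\vartheta_x]\,c_x .$$
For $m=U[f]c_j$ with $j\ne x$, direct calculation gives
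$$a_xm=\zeta\,m\,a_x,\qquad a_xm^\dagger=\bar\zeta\,m^\dagger a_x,\qquad \zeta=-e^{i\varepsilon(f(x)+\vartheta_x(j))}. \tag{6}$$

Call $O$ *neutral* if it commutes with the number operator $\hat N$. For neutral $O$ define
$$\nabla_xO=\max\big(\|[a_x,O]\|,\|[a_x^\dagger,O]\|\big),\qquad \|O\|_*=\max_xe^{|x|/\ell}\,\nabla_xO .$$
Let $\mathbb E_xO=\frac12\sum_ee^\dagger Oe$, summed over the matrix units $e=a_x,a_x^\dagger,n_x,1-n_x$. This is the conditional expectation onto the commutant of $a_x,a_x^\dagger$. By (6) the maps $\mathbb E_x$ commute, and their product over a set $\Sigma$ satisfies
$$\|O-\mathbb E_\Sigma O\|\le3\sum_{x\in\Sigma}\nabla_xO. \tag{7}$$
The fields generate all operators, so $\mathbb E_\Lambda O$ is a number.

The *shadow* of a cap $D$ is the union of the strings starting in $D$. If $o\in D$, it is the whole sphere. The complement of the shadow is star-shaped about $o$, hence connected. Let $\mathcal F(D)$ be the $*$-algebra generated by $\hat N$ and the fields at sites in the shadow. For $X\in\mathcal F(D(y,r))$ with $r\ge\ell$, (7) gives
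$$\|[X,O]\|\le6\|X\|\sum_{z\in\text{shadow}}\nabla_zO\le C\ell^2e^{(2r-|y|)/\ell}\,\|X\|\,\|O\|_* . \tag{8}$$
The last step holds because the shadow lies in $|z|\ge|y|-r$, and its width at $|z|=|y|-r+s$ is at most $C(r+s)$.

A *string monomial at $y$* is an operator $U[-\vartheta_y]W_\gamma c_j$, where $\gamma$ runs from $j$ to $y$ in at most $2\ell$ bonds. Off the shadow of $D_y$, the function $\varphi_z(\gamma)-\vartheta_y(z)+\vartheta_j(z)$ is continuous with values in $2\pi\mathbb Z$, so it is constant. Hence the monomial lies in $\mathcal F(D_y)$.

Its exchange phase (6) is always $-1+O(\ell\varepsilon)$. If $\Gamma_x$ misses $D_y$, then $\varphi_x(\gamma)=\vartheta_x(y)-\vartheta_x(j)$, and the phase is exactly
$$\zeta_{xy}=-e^{i\varepsilon(\vartheta_x(y)-\vartheta_y(x))}, \tag{9}$$
whatever $j$ and $\gamma$ may be.

**Lemma 1.** *Every $X\in\mathcal A(D)$ extends to a neutral element of $\mathcal F(D)$ with the same norm. For $x\notin D$ there is $X'\in\mathcal F(D)$, also of that norm, with*
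$$a_xX=X'a_x,\qquad a_xX^\dagger=X'^\dagger a_x .$$
*If $\Gamma_x$ misses $D$, then $X'=X$.*

*Proof.* If $D$ is the whole sphere, extend by zero. Otherwise use $G$. When the antipode of $o$ lies outside $D$, first subtract from $\alpha(w,z)$ its value with $z$ at that antipode. On $\mathcal H_N$ this changes $G$ only by a diagonal operator in $D$. Write $X=GX_0G^{-1}$ with $\|X_0\|=\|X\|$, and use this formula on Fock space.

Replace each $c_w$ in $X_0$ by $U[\vartheta_w]a_w$. As for string monomials, the remaining phase functions are constant off the shadow. So $X\in\mathcal F(D)$.

The exchange relations hold with $X'=GVX_0V^\dagger G^{-1}$, where $V=U[(\alpha(\cdot,x)-\vartheta_x)1_D]$. If $\Gamma_x$ misses $D$, then with our normalization $\alpha(w,x)-\vartheta_x(w)$ is continuous on $D$ and constant modulo $2\pi$. It is therefore constant, and $V$ commutes with $X_0$. ∎

# 2. Dynamical Construction of the Quasiparticle Operators

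Throughout this chapter we make a provisional assumption, which will be removed in Section 3.1.

> **(G)** For all couplings $(s\varepsilon,su)$ with $0\le s\le1$, the ground state is unique and the gap is at least $g/4$.

Write $\Omega$ for the ground state, and $|B|^2$ for $B^\dagger B$.

## 2.1 Approximate Annihilators

Fix $g_1\in(g',g)$. A smooth function on $[-1,1]$ can be approximated within $\delta$ by a polynomial of degree $\ell$. So there are real polynomials $p,q,p_1,q_1$ of degree at most $\ell$, bounded by $C$ on $[-1,1]$, such that up to errors $\delta$:

- $p^2+q^2=1$ on the whole of $[-1,1]$;
- $(p,q,p_1,q_1)=(1,0,\sqrt{s-g_1},0)$ for $g\le s\le1$;
- $(p,q,p_1,q_1)=(0,1,0,\sqrt{-s-g_1})$ for $-1\le s\le-g$.

Their coefficients are at most $C^\ell$.

Let $\mathbf h$ be the matrix with entries $h_{xy}W_{xy}$. These entries commute, and in each configuration $\mathbf h$ is Hermitian with norm at most 1. Define $\mathbf h_-$ in the same way, after adding the uniform probability measure to $\sigma$. This changes each entry by $O(\varepsilon)$. Put
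$$B_{y+}=(p(\mathbf h)c)_y,\qquad B_{y-}=\big((q(\mathbf h_-)c)_y\big)^\dagger ,$$
and write $\mu=(y,\pm)$. The extra unit of mass in $\mathbf h_-$ makes $B_{y-}$, like $B_{y+}$, independent of the coordinate when acting on $\mathcal H_N$. Define $Z_y\ge0$ by
$$Z_y^2=\iota_{D_y}\big(|(p_1(h)c)_y|^2+|(q_1(h)c)_y^\dagger|^2\big).$$

On the spectrum of $h$ we have $s=g_1p^2+p_1^2-g_1q^2-q_1^2+O(\delta)$. Second quantization turns this into a linear identity among $1$ and the operators $c_i^\dagger c_j$, with a remainder of range $2\ell$. Replace each $c_i^\dagger c_j$ by $c_i^\dagger W_\gamma c_j$ along a fixed shortest path, and use (3). The result is
$$H=\text{const}+g_1\sum_\mu|B_\mu|^2+\sum_yZ_y^2+\sum_yR_y, \tag{10}$$
with Hermitian $R_y\in\mathcal A(D_y)$ of norm at most $\delta$. The interaction $u$ is included in the $R_y$.

**Lemma 2.** *For every $\mu$ and $y$, $\|B_\mu\Omega\|\le\delta$ and $\|Z_y\Omega\|\le\delta$.*

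*Proof.* Let $\varrho$ be the maximum, over caps of radius $\ell/2$, of the sum of $\|B_{x+}\Omega\|^2$ over the sites in the cap. Let $y$ be the center of a maximizing cap. Set
$$\chi(x)=\big(1-d(x,y)/\ell\big)_+,\qquad X=\sum_x\chi(x)|B_{x+}|^2 .$$

By (3), we may compute $X^2$ and $[X,[H,X]]$ with free fermions, at a cost $\delta$. There $X=c^\dagger Tc+O(\delta)$, where $T=\Pi\chi\Pi$ and $\Pi$ is the positive spectral projection of $h$. Since $T\ge0$, we have $(c^\dagger Tc)^2\ge c^\dagger T^2c$.

Both $[\chi,h]$ and $[\chi,\Pi]$ have norm at most $C/\ell$. They are supported in $D'=D(y,2\ell)$, the second up to an error $\delta$ in trace norm. Up to such errors,
$$T^2\ge\Pi\chi^2\Pi-C\ell^{-2}\,\Pi1_{D'}\Pi,\qquad [T,[h,T]]\le C\ell^{-1}\,\Pi1_{D'}\Pi .$$
The gap implies
$$\tfrac g4\big(\langle X^2\rangle-\langle X\rangle^2\big)\le\tfrac12\langle[X,[H,X]]\rangle .$$
A bounded number of caps of radius $\ell/2$ cover $D'$. Combining these facts gives $\varrho/4\le C\varrho^2+C\varrho/\ell+\delta$, and so $\varrho\le C\varrho^2+\delta$ for large $\ell$.

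This inequality holds along the whole segment in (G). On that segment $\varrho$ is continuous, and it starts below $\delta$. It therefore stays below $2\delta$.

Exchanging particles and holes proves the bound for $B_{y-}$. The bound for $Z_y$ then follows from $p_1(h)=p_1(h)p(h)+O(\delta)$ and its analogue for $q_1$. ∎

## 2.2 Exact Annihilators

The estimate (8) calls for exponential localization, which the filters $F,F_1$ do not provide. We obtain it from clustering. Put $r_k=2^k\cdot5\ell$.

**Lemma 3.** *Suppose $Z\in\mathcal A(D_y)$, $\|Z\|\le\ell^C$ and $\|Z\Omega\|\le\delta$. Then there are finitely many $Y_k\in\mathcal A(D(y,r_k))$, $k\ge1$, with*
$$\Big(Z-\sum_kY_k\Big)\Omega=0,\qquad \|Y_k\|\le\delta e^{-10r_k/\ell}.$$

*Proof.* We use the Bures–Uhlmann theorem [13] in the following form. Let $\mathcal A$ be a matrix $*$-algebra containing the identity. If two vectors induce functionals on $\mathcal A'$ that differ by $\tau$ in norm, then some unitary in $\mathcal A$ maps one vector to within $\sqrt\tau$ of the other.

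Suppose $Z^{(k)}=Z-Y_1-\dots-Y_k$ has been constructed, and let $\eta_k=\|Z^{(k)}\Omega\|$. Apply (5) to $|Z^{(k)}|^2$. By (2), the vectors $Z^{(k)}\Omega$ and $\eta_k\Omega$ induce functionals on $\mathcal A(D(y,r_{k+1}))'$ that differ by at most $\ell^Cr_k^2e^{-cr_k}$.

Take $Y_{k+1}$ to be $\eta_k$ times the resulting unitary. Then $\eta_0\le\delta$ and $\eta_{k+1}\le\ell^Cr_ke^{-cr_k/2}$, which gives the stated bounds. Once the cap is the whole sphere, the commutant is trivial and the error is zero. ∎

The operators $B_\mu$ are charged, but they reduce to the neutral case. For each site $j$ within $\ell$ bonds of $y$, choose a shortest path $\gamma$ from $j$ to $y$. For $\mu=(y,+)$ put $m_j=W_\gamma c_j$. For $\mu=(y,-)$ take the adjoint, formed with the phases of $\mathbf h_-$.

The operator $M=\sum_jm_jm_j^\dagger$ counts the empty sites among these $j$ in the first case, and the occupied ones in the second. It is at least 1 on the range of $B_\mu$. Hence
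$$B_\mu=\sum_jm_j\,\big(m_j^\dagger M^{-1}B_\mu\big),$$
and Lemma 3 applies to each bracket. We obtain
$$A_\mu=B_\mu-\sum_{j,k}m_jY_{jk},\qquad A_\mu\Omega=0,\qquad \mathcal N=\sum_\mu|A_\mu|^2 .$$
The operator $\mathcal N$ plays the role of the quasiparticle number.

Correct each $Z_y$ by Lemma 3 to an operator $\tilde Z_y$ that annihilates $\Omega$. Then (10) becomes
$$H=\text{const}+g_1\mathcal N+\sum_y|\tilde Z_y|^2+\sum_yV_y . \tag{11}$$
Each $V_y$ is Hermitian. It is a sum over $k\ge0$ of terms in $\mathcal A(D(y,r_k))$ of norm at most $\delta e^{-10r_k/\ell}$.

## 2.3 Relaxation

Choose an origin $o$. Extend the $Y_{jk}$ to Fock space by Lemma 1, and attach strings:
$$L_{y\pm}=U[\mp\vartheta_y]\,A_{y\pm}=\sum_{k\ge0}L_{y\pm,k}.$$
Here $L_{\mu,k}\in\mathcal F(D(y,r_k))$. The term $k=0$ comes from $B_\mu$ and has norm at most $C\ell^2$. The others have norm at most $\delta e^{-10r_k/\ell}$. On $\mathcal H_N$ we have $|L_\mu|^2=|A_\mu|^2$, for every choice of $o$.

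Define an auxiliary dissipative evolution of neutral operators by
$$\mathcal D(X,Y)=XOY-\tfrac12\{XY,O\}=\tfrac12\big([X,O]Y+X[O,Y]\big),$$
$$\mathcal LO=\sum_\mu\mathcal D(L_\mu^\dagger,L_\mu),\qquad O_t=e^{t\mathcal L}O .$$
This is a Lindblad evolution, so it does not increase the operator norm.

**Lemma 4.** $\|O_t\|_*\le e^{-(1/2-\delta)t}\|O\|_*$.

*Proof.* Fix $x$ and write $a=a_x$. Call a term *negligible* if its norm is at most $\delta e^{-|x|/\ell}\|O\|_*$.

*Exchange relations.* We first arrange that
$$aL_\mu=L'_\mu a+E_\mu,\qquad aL_\mu^\dagger=L'^\dagger_\mu a+E'_\mu .$$
If $x\notin D(y,r_k)$, then (6) and Lemma 1 define $L'_{\mu,k}$ with no remainder. If $x\in D(y,r_k)$, put $L'_{\mu,k}=-L_{\mu,k}$. In that case the anticommutators $\{a,L_{\mu,k}\}$ and $\{a,L_{\mu,k}^\dagger\}$ go into $E_\mu$ and $E'_\mu$.

Moving $a$ to the right now gives the exact identity
$$[a,\mathcal LO]=\tilde{\mathcal L}[a,O]+\sum_\mu\big(\mathcal D(L'^\dagger_\mu,L'_\mu)-\mathcal D(L_\mu^\dagger,L_\mu)\big)a+\sum_\mu\big(\mathcal D(L'^\dagger_\mu,E_\mu)+\mathcal D(E'_\mu,L_\mu)\big), \tag{12}$$
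where
$$\tilde{\mathcal L}X=\sum_\mu\Big(L'^\dagger_\mu XL_\mu-\tfrac12|L'_\mu|^2X-\tfrac12X|L_\mu|^2\Big).$$
The map $e^{t\tilde{\mathcal L}}$ is an off-diagonal block of the Lindblad evolution with jump operators $L'_\mu\oplus L_\mu$. It is therefore a contraction.

*The first sum in (12).* Let $\zeta_\mu$ be the phase (9) for $\mu=(y,+)$, and its conjugate for $\mu=(y,-)$. Multiplying $L_\mu$ by $\zeta_\mu$ does not change $\mathcal D(L_\mu^\dagger,L_\mu)$.

For every $k\ge0$, the difference $L'_{\mu,k}-\zeta_\mu L_{\mu,k}$ has norm at most $\delta e^{-10r_k/\ell}$. It vanishes unless $y$ is within $r_k$ of $\Gamma_x$. Because the string points outward,
$$\sum_{y:\ d(y,\Gamma_x)\le r_k}e^{-|y|/\ell}\le C\ell^2e^{(2r_k-|x|)/\ell}.$$
Expand both arguments of $\mathcal D$ in their pieces and apply (8). The decay $e^{-10r_k/\ell}$ beats the total growth $e^{4r_k/\ell}$, so the first sum is negligible.

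*The second sum in (12).* The same estimate disposes of every term that contains a piece with $k\ge1$. In the remaining terms $x\in D_y$. Up to errors $O(\delta)$ in $\mathcal F(D_y)$, the only nonzero anticommutators are
$$\{a,L_{y+,0}^\dagger\}=\kappa_{y+}:=U[\vartheta_y-\vartheta_x]\,p(\mathbf h)_{xy},\qquad \{a,L_{y-,0}\}=\kappa_{y-}:=U[\vartheta_y-\vartheta_x]\,q(\mathbf h)_{xy}.$$

Each $\kappa_{y\pm}$ is a linear combination of operators $U[f]$, with coefficients of total size at most $C^\ell$. Here $|f|\le C\ell$, and $f$ equals a constant $f_0$ off the shadow of $D_y$. Since $O$ is neutral,
$$\|[U[f],O]\|\le2|\varepsilon|\sum_z|f(z)-f_0|\,\nabla_zO .$$
So $[\kappa_{y\pm},O]$ is negligible. Also $[\kappa_{y-},L^\dagger_{y-,0}]=O(\delta)$. Up to negligible terms, the second sum is therefore
$$\tfrac12\Big[O,\ \sum_y\big(\kappa_{y+}L_{y+,0}+\kappa_{y-}L_{y-,0}^\dagger\big)\Big]=\tfrac12\Big[O,\ U[-\vartheta_x]\big((p^2+q^2)(\mathbf h)\,c\big)_x\Big]=-\tfrac12[a,O].$$
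The last step uses $p^2+q^2=1+O(\delta)$ on the whole interval, so it requires no gap in $\mathbf h$.

*Conclusion.* Duhamel's formula, applied to $O$ and to $O^\dagger$, gives
$$\|O_t\|_*\le e^{-t/2}\|O\|_*+\delta\int_0^te^{-(t-s)/2}\|O_s\|_*\,ds .$$
Gronwall's inequality completes the proof. ∎

Lemma 4 has two consequences. The first is a gap for $\mathcal N$. Since $L_\mu\Omega=0$,
$$O_t\Omega=e^{-t\mathcal N/2}\,O\Omega. \tag{13}$$
Take $O=|\psi\rangle\langle\Omega|$, where $\psi\perp\Omega$ is a unit eigenvector of $\mathcal N$ with eigenvalue $\lambda$. Then
$$e^{-\lambda t/2}=\langle\psi,(O_t-\mathbb E_\Lambda O_t)\Omega\rangle .$$
By (7) and Lemma 4, the right side decays at rate at least $1/2-\delta$. Hence, on $\mathcal H_N$,
$$\mathcal N\ge(1-\delta)\big(1-|\Omega\rangle\langle\Omega|\big). \tag{14}$$

The second consequence is a relative bound. For $\xi\ge\ell$, let $\mathcal C_\xi$ be the set of neutral Hermitian $O$ with
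$$O\Omega=0,\qquad \|O\|\le1,\qquad \nabla_xO\le e^{-\sqrt{|x|/\xi}}\quad\text{for all }x .$$

**Lemma 5.** *For $O\in\mathcal C_\xi$ and every unit vector $\psi\in\mathcal H_N$,*
$$|\langle\psi,O\psi\rangle|\le\xi^C\,\mathcal N_o(\psi),\qquad \mathcal N_o(\psi):=\sum_{\mu=(y,\pm)}\frac{\|A_\mu\psi\|^2}{(1+|y|)^3}.$$

*Proof.* Fix $\psi$, and let $\beta(\xi)\le1$ be the supremum of the left side over $\mathcal C_\xi$.

For $\Sigma=\{z:|z|>r\}$ we have
$$\|\mathbb E_\Sigma O\|_*\le2e^{r/\ell},\qquad \|O-\mathbb E_\Sigma O\|\le C\xi^2e^{-\frac12\sqrt{r/\xi}}.$$
Apply Lemma 4 to $\mathbb E_\Sigma O$ and norm contraction to the remainder. The choice $r=(|x|+t)/2$ gives
$$\nabla_xO_t\le\xi^Ce^{-c\sqrt{(|x|+t)/\xi}}. \tag{15}$$

By (13), $O_t\Omega=0$. Since $O_t$ approaches the scalars, it tends to zero. Put $Q=Q_{\mu,t}=[O_t,L_\mu]$. Integrating $\mathcal LO_t$ over time gives
$$|\langle\psi,O\psi\rangle|\le\int_0^\infty\sum_\mu\|A_\mu\psi\|\,\|Q_{\mu,t}\psi\|\,dt. \tag{16}$$

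Now $Q\Omega=0$. By (15) and the first inequality of (8),
$$\|Q\|\le\xi^C\omega,\qquad \omega=e^{-c\sqrt{(|y|+t)/\xi}} .$$
We claim that
$$\nabla_x|Q|^2\le\xi^C\omega\,e^{-c\sqrt{|x|/\xi}} .$$
For $|x|\le2|y|+10\ell$ this follows from the norm bound. For larger $|x|$, the pieces $L_{\mu,k}$ with $r_k<|x|-|y|$ exchange with $a_x$ by the single phase $\zeta_\mu$, which cancels in $Q^\dagger Q$. The other pieces have total norm at most $e^{-|x|/\ell}$, and $[a_x,O_t]$ is bounded by (15). This proves the claim.

Thus $|Q|^2/(\xi^C\omega)$ belongs to $\mathcal C_{C_1\xi}$ for a fixed $C_1\ge1$. It follows that $\|Q\psi\|^2\le\xi^C\omega\,\beta(C_1\xi)$. Inserting this in (16) and using Cauchy–Schwarz,
$$\beta(\xi)\le\xi^C\,\mathcal N_o(\psi)^{1/2}\,\beta(C_1\xi)^{1/2}.$$
Since $\beta\le1$, iteration gives
$$\beta(\xi)\le\prod_{k\ge0}\Big((C_1^k\xi)^C\,\mathcal N_o(\psi)^{1/2}\Big)^{2^{-k}}\le\xi^{C'}\,\mathcal N_o(\psi).\qquad∎$$

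# 3. The Master Diagram near Fermi Statistics

## 3.1 The Gap

We can now prove part (a). Still assuming (G), put
$$\bar V_y=\int F(t)\,e^{iHt}V_ye^{-iHt}\,dt-\langle\Omega,V_y\Omega\rangle .$$
This operator is Hermitian and annihilates $\Omega$.

Average it over the unitary group of $\mathcal A(D(y,r)^c)$. By (2) and (4), $\bar V_y$ lies within $\delta e^{-c\sqrt{r/\ell}}$ of $\mathcal A(D(y,r))$. Choose $o$ within distance 1 of $y$, telescope over the radii $r_k$, and extend each term by Lemma 1. The $k$th term commutes with $a_x$ and $a_x^\dagger$ for $|x|>r_k+1$. So the extension of $\bar V_y$ is $\delta$ times an element of $\mathcal C_{C\ell}$.

Apply Lemma 5 and sum over $y$. The weight $(1+d)^{-3}$ is summable in two dimensions, so
$$\sum_y|\langle\psi,\bar V_y\psi\rangle|\le\delta\,\langle\psi,\mathcal N\psi\rangle .$$

Let $\psi\perp\Omega$ be a unit eigenvector of $H$. Time averaging does not change expectations in $\psi$. By (11) and (14), its excitation energy is at least
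$$g_1\langle\psi,\mathcal N\psi\rangle+\sum_y\langle\psi,\bar V_y\psi\rangle\ \ge\ (g_1-\delta)(1-\delta).$$
Fix $\ell$ so large that this exceeds $g'$. The choice does not involve $S$.

We have shown that (G) improves the gap from $g/4$ to $g'>g/2$. At zero coupling the gap is at least $2g$. In each finite system the eigenvalues are continuous in $s$, and by what we have shown there can be no first value of $s$ at which the gap reaches $g/4$. So (G) holds, and part (a) follows. ∎

## 3.2 The Cusp

We first show that rearranging the compensating field costs little. For two measures admissible for $N$ particles,
$$|\mathcal E(N,\sigma'')-\mathcal E(N,\sigma)|\le C|\varepsilon|\,\|\sigma''-\sigma\|. \tag{17}$$

By part (a), the system is gapped on the segment from $\sigma$ to $\sigma''$. The derivative of the energy is linear in the variation of $\sigma$. It therefore suffices to bound it by $C|\varepsilon|$ when unit mass is moved from a point $z$ to a point $z'$.

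Write the energy as $\sum_x\langle H_x\rangle$. Each term is gauge invariant, so we may choose a different gauge for each $x$. The variation is gauge equivalent to a phase $\pm2\pi\varepsilon$ on the bonds that cross any chosen curve from $z$ to $z'$.

Let $R_x$ be the distance from $x$ to $\{z,z'\}$. Choose a curve made of an arc of the circle of radius $R_x$ about $x$ and an outward meridian, displaced slightly to avoid the sites. Each bond crosses it a bounded number of times.

A perturbation $J$ on a bond at distance $d$ from $x$ changes $\langle H_x\rangle$, through the first-order change in the state, by
$$-\int F_1(t)\,\big\langle[e^{iHt}H_xe^{-iHt},J]\big\rangle\,dt .$$
By (4) this is at most $C\|J\|e^{-c\sqrt d}$. The operator $H_x$ itself changes only if $R_x\le2$. So the derivative of $\langle H_x\rangle$ is at most $C|\varepsilon|e^{-c\sqrt{R_x}}$, and summing over $x$ proves (17).

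Now let $k=|N'-N|$. Add $k$ isolated sites, which we call traps, placed close to $k$ distinct sites of $\Lambda$ and off the bonds. Let $\tau$ be their counting measure. The trap occupations are conserved, and a filled trap acts as a static flux.

We apply part (a) to the enlarged system, after shifting its Fermi level and rescaling. This only changes $K$ and $g$, and so decreases $\varepsilon_0$. By uniqueness and continuity, its ground state has the same trap occupations as at zero coupling.

If $N'=N+k$, give the traps energy $g_1$, put the Fermi level at $(g+g_1)/2$, and use the measure $\sigma'$. The ground state has all traps filled. Comparison with the sector in which they are all empty gives
$$\mathcal E(N',\sigma')\ge\mathcal E(N,\sigma'-\tau)+kg_1 .$$

If $N'=N-k$, give the traps energy $-g_1$, put the Fermi level at $-(g+g_1)/2$, and use the measure $\sigma'+\tau$. The ground state now has all traps empty. Comparison with the sector in which they are all filled gives
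$$\mathcal E(N',\sigma')\ge\mathcal E(N,\sigma'+\tau)+kg_1 .$$

In both cases apply (17), with $\|\sigma'\mp\tau-\sigma\|\le\|\sigma'-\sigma\|+k$. Taking $C\varepsilon_0\le g_1-g'$ proves part (b). ∎

## 3.3 Filled Landau Bands

It remains to exhibit quantum Hall states that satisfy the hypotheses uniformly in size.

Take the square lattice on the surface of a cube of side $L$, projected radially onto the inscribed sphere. Use nearest-neighbor hopping with $1/b$ flux quanta per plaquette, where $b$ divides $L$. In the plane this model has $b$ bands, each with $1/b$ states per site. The gap above the $n$th band is open for $n<b/2$ [14].

Let $x$ be at distance $d$ from the nearest corner. Polynomials in $h$ of degree less than $d/2$ have the same diagonal entry at $x$ as in the plane. For smooth $f$, polynomial approximation then shows that $\operatorname{Tr}f(h)$ equals $6L^2$ times the planar trace per site, up to $O(1)$.

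Only $O(1)$ eigenvalues can therefore lie in the middle half of the planar gap. That half contains an eigenvalue-free interval whose length is bounded below independently of $L$. Put the Fermi level at its center and rescale $h$. The theorem then applies with $K$ and $g$ independent of $L$, and $N=6L^2n/b+O(1)$.

Spread $\sigma$ evenly over the plaquettes. The external flux is $N_\phi=6L^2/b+\varepsilon(N-1)$, so the gapped states lie on the line
$$\frac1\nu=\frac{N_\phi}{N}=\frac1n+\frac{\theta-\pi}{\pi}+O(1/N),\qquad |\theta-\pi|\le\pi\varepsilon_0 .$$
This is the line predicted in [1, 2], on both sides of Fermi statistics.

Adding or removing $k$ particles, together with their compensating field, moves the system off the line. For evenly spread measures $\|\sigma'-\sigma\|=k$, so part (b) gives
$$\mathcal E(N+k)+\mathcal E(N-k)-2\mathcal E(N)\ge2\big(g'-C|\varepsilon|\big)\,k .$$
Here $k$ may be a finite fraction of $N$, so the cusp survives in the energy density.

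The result has definite limits. The constant $\varepsilon_0$ is small, so the proof does not reach the next fermion point, $\varepsilon=2$, or the anyon superfluid. It concerns lattice models, and its bound on the neutral gap is about half the free value. Within this range, it establishes flux trading at fixed statistics for systems of arbitrary size, with point fluxes and with no exactly known ground state.
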